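\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hd}{\mathcal H}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Rc}{\check R}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}

\begin{document}

\begin{center}
{\Large\bf Which quantum group invariant spin chains\\ are stochastic particle processes?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify the integrable $U_q(\g)$ invariant spin chains, $0<q<1$, whose Hamiltonian is a Markov generator. Here $\g$ is any simple Lie algebra, and the sites carry any irreducible module with real highest weight, of finite or infinite dimension. The R-matrix is any regular Baxterisation of the braiding, and the basis may be chosen freely at every site. Exactly two families occur, both for $\g=sl_{r+1}$. The non-compact symmetric representations give the $r$-species q-Hahn process, and the defining representation gives the $r$-species asymmetric simple exclusion process. In both cases the basis and the process are unique up to normalisation.
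\end{abstract}

\tableofcontents

\section{Introduction}
Consider a spin chain with $N$ sites and Hamiltonian
\begin{equation}\label{H}
H=\sum_{k=1}^{N-1}\Hd_{k,k+1}\,.
\end{equation}
It describes a continuous-time particle process if, in some basis, it is a \emph{Markov matrix}: the off-diagonal entries are non-positive and every column sums to zero. The classical example is the spin $\frac12$ XXZ chain, which gives the asymmetric simple exclusion process (ASEP). Its higher rank version gives the multi-species ASEP \cite{ADHR}.

Frassek \cite{F19} proved that the non-compact XXZ chain of spin $s$, with $2s\in\mathbb N$, is a second example. Its Hamiltonian density is a q-digamma function of the two-site spin \cite{Byt}. It is conjugate to the local generator of the q-Hahn process of \cite{SW,Pov,BC}. The same paper points out that not every representation seems to lead to a process, and that the freedom in the choice of basis makes this hard to decide. It also asks what happens in higher rank.

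The constructive side of the question is by now well understood. The stochastic R-matrix for symmetric representations of $U_q(sl_{r+1})$ and the multi-species q-Hahn rates are due to Kuniba, Mangazeev, Maruyama and Okado \cite{KMMO}. Bosnjak and Mangazeev \cite{BM} factorised this R-matrix, in analogy with the rational case \cite{Der}. Real spins $s>0$ and reservoirs were treated in rank one in \cite{F22}. The rational chain of arbitrary rank was treated recently by Casini, Frassek and Giardin\`a \cite{CFG}. Much less is known in the opposite direction. Local changes of basis were analysed for two states per site in \cite{HOS}. For orthogonal quantum groups negative rates were met in a particular basis, and states had to be discarded \cite{KLLPZ}. We are not aware of a result that excludes all bases for a general representation.

Here we prove such a result, and thereby turn the identification of \cite{F19} into a classification. Among the chains built on a simple Lie algebra, an irreducible highest weight module and a Baxterisation of the braiding, only those of the multi-species q-Hahn process and of the multi-species ASEP are stochastic. That these two are stochastic is essentially contained in the works cited above. We include a short proof because its formulas are needed later. The new part is the converse, together with the uniqueness of the basis and of the R-matrix.

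The converse rests on the following observation. The zero modes generated from the vacuum attach to each configuration an element of a ring without zero divisors. A Markov matrix can only connect configurations whose elements are proportional. The Yang--Baxter equation passes this selection rule on to the braiding, and the braiding then fixes both the basis and the representation.

Section~\ref{s2} defines the chains. Section~\ref{s3} defines the processes and states the theorem. Its two directions are proved in Sections~\ref{s4} and~\ref{s5}. Special cases are discussed in Section~\ref{s6}, and Section~\ref{s7} concludes. Appendix~\ref{app} contains what we need about quantum shuffles.

\section{Hamiltonian density of the invariant spin chains}\label{s2}
Let $\g$ be a simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\omega_i$ and Weyl vector $\rho$. Short roots have $(\alpha,\alpha)=2$. We fix $0<q<1$ and use the co-product
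\begin{equation}\label{cop}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i\,,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i\,.
\end{equation}
Let $V$ be the irreducible $U_q(\g)$ module with real highest weight $\lambda\neq0$ and highest weight vector $v_0$, the vacuum. We say that the subspace $V_\nu$ of weight $\lambda-\nu$ has \emph{depth} $\nu$. On it $K_i=q^{(\alpha_i,\lambda-\nu)}$, and we define an operator $\kappa$ by $\kappa=q^{-(\lambda,\nu)}$.

Let $\sigma=q^{-(\lambda,\lambda)}P\mathcal R$ be the braiding on $V\otimes V$, where $P$ is the permutation and $\mathcal R$ the universal R-matrix \cite{CP}. It is invertible, and $\sigma=\sigma_0+\sigma_1$ with
\begin{equation}\label{sigma}
\sigma_0(v\otimes w)=q^{(\nu,\nu')}\,\kappa w\otimes\kappa v\,,\qquad
\sigma_1(v\otimes w)\in\bigoplus_{\eta>0}V_{\nu'+\eta}\otimes V_{\nu-\eta}
\end{equation}
for $v\in V_\nu$ and $w\in V_{\nu'}$. In particular $\sigma(v_0\otimes w)=\kappa w\otimes v_0$.

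By an \emph{R-matrix} we mean a regular Baxterisation of $\sigma$. This is a family $\Rc(z)$ of $U_q(\g)$ invariant operators on $V\otimes V$, with matrix elements rational in $z$, which fixes $v_0\otimes v_0$ and satisfies
\begin{equation}\label{ybe}
\begin{gathered}
\Rc_{12}(z)\Rc_{23}(zz')\Rc_{12}(z')=\Rc_{23}(z')\Rc_{12}(zz')\Rc_{23}(z)\,,\\
\Rc(1)=1\,,\qquad \Rc(0)=\sigma\,.
\end{gathered}
\end{equation}
These are the usual properties of normalised R-matrices of quantum affine algebras, twisted or untwisted, in the homogeneous gradation \cite{Jim1,Jim2}. The Hamiltonian is \eqref{H} with density $\Hd=\Rc'(1)$.

The main example is $\g=sl_{r+1}$ with $\lambda=-2s\,\omega_1$ for real $s\neq0$. This module $D_s$ has the occupation basis $|m\rangle$, $m=(m_1,\dots,m_r)\in\mathbb Z_{\ge0}^r$. Put $|m|=m_1+\dots+m_r$ and $m_0=-2s-|m|$. If $-2s\in\mathbb N$ we require $m_0\geq0$. With $[x]=(q^x-q^{-x})/(q-q^{-1})$ and unit vectors $\epsilon_i$, where $\epsilon_0=0$, the action is
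\begin{equation}
E_i|m\rangle=[m_i]\,|m+\epsilon_{i-1}-\epsilon_i\rangle\,,\quad
F_i|m\rangle=[m_{i-1}]\,|m-\epsilon_{i-1}+\epsilon_i\rangle\,,\quad
K_i|m\rangle=q^{m_{i-1}-m_i}|m\rangle\,.
\end{equation}
As in \cite{F19}, non-compact spins are positive, so that the defining representation is $D_{-1/2}$. We write
\begin{equation}
\gamma=q^2\,,\qquad \mu=q^{4s}\,,\qquad (a)_n=\prod_{k=0}^{n-1}(1-a\gamma^k)\,.
\end{equation}

Highest weight vectors of $D_s\otimes D_s$ contain only particles of species $1$. To see this, take the terms of such a vector whose second factor has least depth. That factor is killed by all $E_i$, so there is a non-zero term $u\otimes v_0$. For $i\geq2$ we have $V_{\alpha_i}=0$, which forces $E_iu=0$. Hence $u\propto|j\epsilon_1\rangle$ for some $j$.

We use the following known result \cite{Jim1,DGZ}. For $-2s\in\mathbb N$ the module $D_s\otimes D_s$ is the direct sum of the irreducible modules of highest weights $2\lambda-j\alpha_1$, $0\le j\le-2s$. The operator $\Rc_s(z)$ which acts on the $j$-th summand by
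\begin{equation}\label{eig}
\Lambda_j(z)=\prod_{k=0}^{j-1}\frac{z-\mu\gamma^k}{1-\mu\gamma^kz}
\end{equation}
is an R-matrix. Section~\ref{s4} continues $\Rc_s$ to all $s\ne0$. For $s>0$ the module $D_s$ is unitary, and the same decomposition holds with all $j\geq0$. If $\mathbb S$ acts as $2s+j$ on the $j$-th summand, then \eqref{eig} gives
\begin{equation}\label{psi}
\Rc_s'(1)=\frac{\psi_q(\mathbb S)-\psi_q(2s)}{-\log q}\,,\qquad\text{where}\quad
\psi_q(x+1)-\psi_q(x)=-\log q\;\frac{1+q^{2x}}{1-q^{2x}}\,.
\end{equation}
For $r=1$ this is $\mu$ times the density studied in \cite{F19}.

\section{Markov generators and statement of the result}\label{s3}
In the \emph{$r$-species q-Hahn process} a site holds $m_a$ particles of species $a$, and $0<\gamma,\mu<1$. For $l,k\in\mathbb Z_{\geq0}^r$ let
\begin{equation}
W(l,k)=\gamma^{\sum_{a>b\geq1}l_ak_b}\prod_{a=1}^r\frac{(\gamma)_{l_a+k_a}}{(\gamma)_{l_a}(\gamma)_{k_a}}\,.
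\end{equation}
A group $k\neq0$ of the particles $m$ jumps to the right neighbour at rate $\beta_+$ and to the left neighbour at rate $\beta_-$, where
\begin{equation}\label{rates}
\begin{aligned}
\beta_+(m,k)&=\mu^{|k|}\,W(m-k,k)\,\frac{(\gamma)_{|k|-1}(\mu)_{|m|-|k|}}{(\mu)_{|m|}}\,,\\
\beta_-(m,k)&=W(k,m-k)\,\frac{(\gamma)_{|k|-1}(\mu)_{|m|-|k|}}{(\mu)_{|m|}}\,.
\end{aligned}
\end{equation}
These are the rates of \cite{KMMO} with the order of the species reversed and a fixed weighting of the two directions. For $r=1$ they are $\mu$ times the rates in \cite{F19}.

In the \emph{$r$-species ASEP} each site carries a label in $\{0,\dots,r\}$. Neighbouring labels $(a,b)$ are exchanged at rate $1$ if $a>b$ and at rate $\gamma$ if $a<b$.

We call $H$ \emph{stochastic} if there are vector space bases $\Bs_1,\dots,\Bs_N$ of $V$ and non-zero complex numbers $c$ and $d(\bx)$ such that $cH$ is a Markov matrix in the basis
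\begin{equation}\label{basis}
d(\bx)\,e_1\otimes\dots\otimes e_N\,,\qquad \bx=(e_1,\dots,e_N)\in\Bs_1\times\dots\times\Bs_N\,.
\end{equation}
The bases may differ from site to site and need not be orthogonal or consist of weight vectors. The factor $d$ need not be a product over sites. The individual terms of \eqref{H} are not assumed to be Markov matrices.

\begin{theorem}
Let $\g$, $V$ and $\Rc(z)$ be as in Section~\ref{s2} and let $N\geq3$. Then $H$ is stochastic if and only if, up to the reflection of the Dynkin diagram,
\[
\g=sl_{r+1}\,,\qquad V=D_s\ \text{ with }\ s>0\ \text{ or }\ s=-\tfrac12\,,\qquad \Rc(z)=\Rc_s(z^p)\ \text{ for some integer }p\geq1\,.
\]
In that case every $\Bs_k$ is the occupation basis up to normalisation. Up to the unit of time, the process is the $r$-species q-Hahn process \eqref{rates} if $s>0$, and the $r$-species ASEP if $s=-\frac12$.
\end{theorem}

\section{From the particle processes to the spin chain}\label{s4}
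This section proves the ``if'' part. On $D_{s_1}\otimes\dots\otimes D_{s_N}$ we use the stochastic gauge of \cite{KMMO},
\begin{equation}\label{gauge}
\|m^1,\dots,m^N\rangle=q^{-\sum_{k<l}\sum_{a>b\geq0}m^k_am^l_b}\;|m^1\rangle\otimes\dots\otimes|m^N\rangle\,.
\end{equation}
A weight preserving operator on two neighbouring sites has the same matrix elements in this basis for every $N$. Let $n_i$ be the total occupation numbers of the state acted upon. By \eqref{cop}, the operators $\mathcal E_i=(q^{-1}-q)E_iq^{n_i}$ and $\mathcal F_i=(q^{-1}-q)F_iq^{n_{i-1}}$ act as
\begin{equation}\label{EF}
\begin{aligned}
\mathcal E_i\|\cdots\rangle&=\sum_k\gamma^{\sum_{l<k}m_i^l}\,(1-\gamma^{m_i^k})\,\|\dots,m^k+\epsilon_{i-1}-\epsilon_i,\dots\rangle\,,\\
\mathcal F_i\|\cdots\rangle&=\sum_k\gamma^{\sum_{l>k}m_{i-1}^l}\,(1-\gamma^{m_{i-1}^k})\,\|\dots,m^k-\epsilon_{i-1}+\epsilon_i,\dots\rangle\,.
\end{aligned}
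\end{equation}
The spins enter only $\mathcal F_1$, through $\gamma^{-m_0^k}=\mu_k\gamma^{|m^k|}$ with $\mu_k=q^{4s_k}$. We may therefore regard the $\mu_k$ as complex parameters.

The columns of $\mathcal E_i$ sum to $1-\gamma^{n_i}$. Induction on the depth shows that a weight preserving operator which commutes with all $\mathcal E_i$ has constant column sums in the basis \eqref{gauge}, equal to its vacuum eigenvalue. So for any R-matrix on $D_s$ the columns of $\Rc(z)$ sum to $1$ and those of $H$ sum to $0$.

\subsection{Invariance}
Define a map $J$ that merges two sites with parameters $\mu_1,\mu_2$ into one with parameter $\mu_1\mu_2$, and a map $S$ in the opposite direction:
\begin{equation}
J\|l,k\rangle=\|l+k\rangle\,,\qquad
S_{\mu_1,\mu_2}\|n\rangle=\sum_{l+k=n}W(l,k)\,\mu_1^{|k|}\,\frac{(\mu_1)_{|l|}(\mu_2)_{|k|}}{(\mu_1\mu_2)_{|n|}}\,\|l,k\rangle\,.
\end{equation}
The map $J$ intertwines the operators \eqref{EF} because $1-\gamma^a+\gamma^a(1-\gamma^b)=1-\gamma^{a+b}$.

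For $S$, consider the coefficient of $\|l,k\rangle$ in $\mathcal F_iS=S\mathcal F_i$ and put $n=l+k$. The left side has two terms, one for each site. Divided by the right side they are, for $i=1$ as well as for $i\geq2$,
\[
\frac{1-\gamma^{l_i}}{1-\gamma^{n_i}}\qquad\text{and}\qquad\gamma^{l_i}\,\frac{1-\gamma^{k_i}}{1-\gamma^{n_i}}\,,
\]
and these add up to $1$. For $0<\mu_1,\mu_2<1$ the source of $S$ is generated from the vacuum by the $F_i$, so the relation for $[E_i,F_j]$ shows that $S$ also intertwines the $E_i$. By rationality this holds for all $\mu_1,\mu_2$ for which $S$ is defined.

The operators
\begin{equation}
T_-(z)=(J\otimes1)(1\otimes S_{z,\mu/z})\,,\qquad T_+(z)=(1\otimes J)(S_{\mu,z}\otimes1)\,,
\end{equation}
where tensor products refer to the basis \eqref{gauge}, move particles to the left and to the right respectively. They change the parameters as $(\mu,\mu)\to(\mu z,\mu/z)\to(\mu,\mu)$. Hence $T_+(z)T_-(z)$ is invariant. On sectors of $n$ particles with $(\mu)_n\neq0$ it is regular at $z=0$, and $T_\pm(1)=1$. This is the factorisation of \cite{BM}.

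\subsection{Eigenvalues on the highest weight states}\label{s42}
Call \emph{level $n$} the span of the two-site states with $n$ particles, all of species $1$. The equation $\mathcal E_1\Phi_n=0$ at level $n$ is the recursion
\begin{equation}\label{Phi}
(1-\gamma^{m+1})\,\Phi_n(m+1,m'-1)+\gamma^m(1-\gamma^{m'})\,\Phi_n(m,m')=0\,.
\end{equation}
Its solution is unique up to scale, has no vanishing coefficient, and does not depend on the spins. So $\Phi_n$ is an eigenvector of both $T_-$ and $T_+$. From the coefficient of $\|0,n\rangle$ we read off the eigenvalue $z^n(\mu/z)_n/(\mu)_n$ of $T_-$. From the coefficient of $\|n,0\rangle$ we read off the eigenvalue $(\mu)_n/(\mu z)_n$ of $T_+$. Their product is $\Lambda_n(z)$.

For $-2s\in\mathbb N$ it follows that
\begin{equation}\label{fact}
\Rc_s(z)=T_+(z)\,T_-(z)
\end{equation}
on all sectors with at most $-2s$ particles. For the remaining $s\neq0$ we take \eqref{fact} as the definition of $\Rc_s$. On a fixed sector the relations \eqref{ybe} are identities between rational functions of $q^{2s}$. They hold for infinitely many values, so $\Rc_s$ is an R-matrix for every $s\neq0$.

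Now $\Rc_s'(1)=T_+'(1)+T_-'(1)$, and $\partial_z(z)_k|_{z=1}=-(\gamma)_{k-1}$ for $k\geq1$. The off-diagonal entries are therefore $-\beta_\pm$, and the columns sum to zero. For $s>0$ this identifies \eqref{psi} with the local generator of the q-Hahn process.

For $s=-\frac12$ label the one-site states by $a\in\{0,\dots,r\}$. By \eqref{EF} the vectors $\|a,a\rangle$ and $\gamma\|a,b\rangle+\|b,a\rangle$, $a>b$, are generated from the vacuum, so $\Rc_s'(1)$ kills them. On the span of $\|a,b\rangle$ and $\|b,a\rangle$ it has zero column sums and trace $\Lambda_1'(1)=-(1+\gamma)/(1-\gamma)$. Thus $(\gamma-1)\Rc_s'(1)$ is the local generator of the ASEP. Replacing $z$ by $z^p$ only multiplies $H$ by $p$.

\section{From the spin chain to the particle processes}\label{s5}
We now assume that $cH$ is a Markov matrix $M$ in a basis \eqref{basis}, and prove the remaining statements of the theorem.

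\subsection{A selection rule}\label{s51}
For a word $\bw=i_1\cdots i_n$ in the letters $1,\dots,r$ put $F_\bw=F_{i_n}\cdots F_{i_1}$ and $|\bw|=\alpha_{i_1}+\dots+\alpha_{i_n}$. The \emph{symbol} of a linear form $f$ on $V^{\otimes N}$ is the function on words
\[
\hat f(\bw)=f\big(F_\bw\,v_0^{\otimes N}\big)\,.
\]
For $N=1$ the symbol determines $f$. The co-product \eqref{cop} gives
\begin{equation}\label{prod}
\widehat{f_1\otimes\dots\otimes f_N}=\hat f_1*\widehat{f_2\kappa}*\dots*\widehat{f_N\kappa^{N-1}}\,,
\end{equation}
where $*$ is the quantum shuffle product of Appendix~\ref{app}. This product has no zero divisors.

Let $f_\bx$ be the coordinate form of the state $\bx\in\Bs_1\times\dots\times\Bs_N$. It is a product form, so $\hat f_\bx\neq0$. We call two states \emph{equivalent} if their symbols are proportional. Equivalence has the following properties.
\begin{itemize}
\item[(a)] Two states that agree outside an interval of sites are equivalent if and only if their restrictions to that interval are. This follows by cancelling common factors in \eqref{prod}, since a common power of $\kappa$ only multiplies a symbol by a fixed non-vanishing function of $\bw$. In particular, equivalent states never differ at exactly one site.
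\item[(b)] Equivalence classes are finite. If $\hat f_\bx(\bw)\neq0$, the whole class of $\bx$ occurs in the finite expansion of $F_\bw v_0^{\otimes N}$.
\end{itemize}
We call an operator \emph{adapted} if its matrix elements between inequivalent states vanish. Adapted operators form an algebra. If $T$ is adapted, the symbol of $f_\bx T$ is a multiple of $\hat f_\bx$.

We claim that $H$ is adapted. Each basis vector lies in a finite sum of weight spaces, and hence in a finite-dimensional $M$-invariant subspace. If a state $\mathbf y$ is reached from $\bx$ in $n$ jumps and no fewer, then $(M^n)_{\mathbf y\bx}\neq0$, because all contributions have the same sign. So only finitely many states are reachable from any given one, and the theory of finite Markov chains applies. It tells us that a null vector of $M$ is supported on closed communicating classes, and that on each such class $C$ it is a multiple of the positive stationary measure $\pi_C$.

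By invariance, all vectors $F_\bw v_0^{\otimes N}$ are null vectors. Since $\hat f_\bx\neq0$, every state lies in a closed class $C$. Moreover $\hat f_\bx/(d(\bx)\pi_C(\bx))$ is the same function for all $\bx\in C$. Every jump therefore connects equivalent states, which proves the claim.

\subsection{The braiding is adapted}
\begin{lemma}
Let $X^{(1)},\dots,X^{(N-1)}$ be invariant operators on $V\otimes V$. If $\sum_kX^{(k)}_{k,k+1}$ is adapted, then so is each term.
\end{lemma}
\begin{proof}
Put $X=X^{(1)}$. Its matrix elements that change the first site are matrix elements of the sum, so they connect equivalent states. For a two-site state with coordinate form $f\otimes g$ we thus have
\[
(f\otimes g)X=f\otimes g'+h\,,
\]
where $g'$ is some linear form and $h$ is a combination of coordinate forms of equivalent states. The operator $X$ acts by one and the same scalar on all vectors $F_\bw(v_0\otimes v_0)$. So the symbols of $(f\otimes g)X$ and of $h$ are multiples of the symbol of $f\otimes g$, and hence so is the symbol of $f\otimes g'$. Cancelling $\hat f$ gives $g'\in\mathbb Cg$. Thus $X$ is adapted. Subtract it and repeat on the sites $2,\dots,N$.
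\end{proof}

By the lemma each $\Hd_{k,k+1}$ is adapted. We next use the familiar fact that the Hamiltonian determines the R-matrix recursively, cf.~\cite{Ken}. Write $\Rc(e^u)=\sum_nR^{(n)}u^n$, so that $R^{(0)}=1$ and $R^{(1)}=\Hd$. Take \eqref{ybe} on three consecutive sites with $z=z'=e^u$. At order $u^n$ it expresses
\[
(2^n-2)\big(R^{(n)}_{k+1,k+2}-R^{(n)}_{k,k+1}\big)
\]
as a polynomial in lower coefficients. By induction and the lemma, all $R^{(n)}$ are adapted on every bond. This is where $N\geq3$ is used.

The matrix elements of $\Rc(z)$ are rational, so $\sigma=\Rc(0)$ is adapted on every bond. By (b), so is $\sigma^{-1}$.

\subsection{The bases consist of weight vectors}
Fix a bond $(k,k+1)$. We proceed in three steps.

\paragraph{Step 1: $\Bs_{k+1}$ is graded.}
By \eqref{sigma}, for fixed $v$ we can write $\sigma(v\otimes w)=\sum_tG_tw\otimes u_t$ as a finite sum, with operators $G_t$ and vectors $u_t$ independent of $w$. For any linear operator $Y$ on $V$ we may therefore define the partial trace $\Psi(Y)=\operatorname{tr}_2[(1\otimes Y)\sigma]$ by
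\[
\Psi(Y)v=\sum_tG_tYu_t\,.
\]
The map $\Psi$ is injective. Indeed, let $v$ be a weight vector of minimal depth with $Yv\neq0$. Then only $\sigma_0$ contributes to $\Psi(Y)v$, and the result is non-zero.

With indices $a,a'\in\Bs_k$ and $b,b'\in\Bs_{k+1}$ we have
\[
\Psi(Y)_{a'a}=\sum_{b,b'}Y_{bb'}\,\sigma_{a'b',ab}\,.
\]
By (a), a non-zero term has $a=a'$ exactly when $b=b'$. So $\Psi$ maps the off-diagonal part of $Y$ in $\Bs_{k+1}$ to the off-diagonal part of $\Psi(Y)$ in $\Bs_k$.

Let $K_{2\rho}$ act on $V_\nu$ by $q^{(2\rho,\lambda-\nu)}$. Drinfeld's quantum Casimir $\sum\mathcal R^{(2)}K_{2\rho}\mathcal R^{(1)}$ commutes with $U_q(\g)$ and acts by a scalar on a highest weight module \cite{Dri,CP}. This says that $\Psi(K_{2\rho})$ is a scalar. By injectivity, the off-diagonal part of $K_{2\rho}$ vanishes. Hence $\Bs_{k+1}$ is homogeneous for the degree $(\rho,\nu)$. The homogeneous subspaces are finite-dimensional, and after a rescaling $v_0\in\Bs_{k+1}$.

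\paragraph{Step 2: the bases agree.}
For $e\in\Bs_k$ the vector $\sigma^{-1}(e\otimes v_0)=v_0\otimes\kappa^{-1}e$ is supported on one equivalence class. Its support is a product set, so by (a) it is a single state. Hence $\Bs_k=\kappa\Bs_{k+1}$ up to scalars, and $\Bs_k$ is graded too.

Let $f$ be the coordinate form of $e$. By \eqref{prod}, the equivalent states $(e,v_0)$ and $(v_0,\kappa^{-1}e)$ have the symbols $\hat f$ and $\widehat{f\kappa^2}$. So $f\kappa^2\propto f$. Since $\kappa$ has positive eigenvalues, $f\kappa\propto f$. All the $\Bs_k$ therefore agree up to scalars with a single graded basis $\Bs$, in which $\kappa$ is diagonal.

\paragraph{Step 3: $\Bs$ is a weight basis.}
In a graded basis, $\sigma_0$ is obtained from $\sigma$ by keeping the entries that exchange the two degrees. So $\sigma_0$ is adapted. Let $f=\sum_\nu f_\nu$ be a coordinate form of $\Bs$, split into its finitely many non-zero components by depth. Applying $\sigma_0$ to $f\otimes f$ gives
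\begin{equation}\label{ff}
\sum_{\nu,\nu'}q^{(\nu,\nu')}\,\hat f_\nu*\hat f_{\nu'}=C\sum_{\nu,\nu'}\hat f_\nu*\hat f_{\nu'}
\end{equation}
for some constant $C$.

Suppose that at least two depths occur, and let $\nu_1$ be one of maximal length. Order the depths by a generic linear form close to $(\nu_1,\cdot\,)$. Then $\nu_1$ is the largest; let $\nu_2$ be the second largest. On words with $|\bw|=2\nu_1$, equation \eqref{ff} gives $C=q^{(\nu_1,\nu_1)}$. On words with $|\bw|=\nu_1+\nu_2$ it gives
\[
\big(q^{(\nu_1,\nu_2)}-C\big)\big(\hat f_{\nu_1}*\hat f_{\nu_2}+\hat f_{\nu_2}*\hat f_{\nu_1}\big)=0\,.
\]
The first factor is non-zero because $(\nu_1,\nu_2)<(\nu_1,\nu_1)$. The second is non-zero by \eqref{dom}. This contradiction shows that $\Bs$ consists of weight vectors.

For any two coordinate forms we now have $(f\otimes g)\sigma_0\propto g\otimes f$. Since $\sigma_0$ is adapted,
\begin{equation}\label{qc}
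\hat f*\hat g\propto\hat g*\hat f\,.
\end{equation}

\subsection{The algebra and the representation}
Call a node $i$ of the Dynkin diagram \emph{marked} if $(\lambda,\alpha_i)\neq0$, and fix such a node. Let $\chi$ be the indicator function of the one-letter word $i$. Up to scale it is the symbol of the coordinate form at depth $\alpha_i$. Whenever $F_\bw v_0\neq0$, some coordinate form has a symbol $\phi$ with $\phi(\bw)\neq0$. By \eqref{qc}, $\phi*\chi=C\,\chi*\phi$ for a constant $C$.

Suppose that there is another marked node, and take one closest to $i$. Let $\bw$ list the nodes of the path from it to $i$, without $i$ itself. Then $F_\bw v_0\neq0$, because each $F_j$ acts on a vector that is killed by $E_j$ and on which $K_j^2\neq1$. Evaluation on the words $i\bw$ and $\bw i$ gives
\[
C=q^{-(\alpha_i,|\bw|)}\qquad\text{and}\qquad C=q^{(\alpha_i,|\bw|)}\,.
\]
This is impossible, since $(\alpha_i,|\bw|)<0$. So $i$ is the only marked node. Consequently $\phi$ vanishes on non-empty words that do not start with $i$.

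Next let $\bw=i\bu$ with $F_\bw v_0\neq0$, where $\bu$ is non-empty and does not contain $i$. Evaluation on $ii\bu$ and $i\bu i$ gives
\[
1+q^{(\alpha_i,\alpha_i)}=C\,q^{(\alpha_i,|\bu|)}\big(1+q^{(\alpha_i,\alpha_i)}\big)\,,\qquad q^{(\alpha_i,\alpha_i+|\bu|)}=C\,.
\]
Hence
\begin{equation}\label{angle}
(\alpha_i,|\bw|)=\tfrac12(\alpha_i,\alpha_i)\,.
\end{equation}
Let $\mathcal O$ be the orbit of $\alpha_i$ under the group generated by the simple reflections $s_j$, $j\neq i$. For the subalgebra of the nodes $j\neq i$, the vector $F_iv_0$ is a highest weight vector with dominant integral weight. The irreducible quotient of the module it generates has Weyl invariant weights. So every root in $\mathcal O\setminus\{\alpha_i\}$ equals $|\bw|$ for some word as above. By \eqref{angle} and transitivity, any two distinct roots of $\mathcal O$ form the angle $\pi/3$.

We now walk along the diagram. Let $j_0=i,j_1,\dots,j_n$, with $n\ge0$, be a path of simple bonds in which $j_0,\dots,j_{n-1}$ have no neighbours off the path. Then $\xi=\alpha_{j_0}+\dots+\alpha_{j_n}$ lies in $\mathcal O$. Let $j$ be a further neighbour of $j_n$. In terms of the Cartan matrix $(a_{jk})$, the angle condition for $\xi$ and $s_j\xi$ reads $2-a_{jj_n}a_{j_nj}=1$, so this bond is simple too. Two such neighbours $j,j'$ would give the orthogonal roots $\xi+\alpha_j$ and $\xi+\alpha_{j'}$ in $\mathcal O$, so there is at most one.

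By induction the diagram is a simply laced path with end point $i$. Up to its reflection, $\g=sl_{r+1}$ and $V=D_s$. The weight spaces of $D_s$ are one-dimensional, so $\Bs$ is the occupation basis.

\subsection{The spin and the R-matrix}
We now know that $M$ is conjugate, by a diagonal matrix, to the matrix of $cH$ in the basis \eqref{gauge}. The latter has zero column sums, so the entries of the conjugating matrix form a left null vector of $M$. They are therefore constant on closed communicating classes. By Section~\ref{s51} these classes exhaust the states, so the two matrices are equal. In particular,
\begin{equation}\label{sign}
\text{any non-zero ratio of two off-diagonal entries of $\Hd$ in the basis \eqref{gauge} is positive.}
\end{equation}

We work at level $n$ as in Section~\ref{s42}, with $n\leq-2s$ if $-2s\in\mathbb N$. Denote four matrix elements of $\Rc(z)$ by
\[
A_n:(0,n)\to(n,0),\quad C_n:(0,n)\to(n-1,1),\quad \bar A_n:(n,0)\to(0,n),\quad \bar C_n:(n,0)\to(1,n-1).
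\]
Then $A_0=\bar A_0=1$, and $A_n(0)=1$ by \eqref{sigma} and the column sums. Commutation with $\mathcal E_1$ gives
\begin{equation}\label{CA}
C_n=\frac{1-\gamma^n}{\gamma^{n-1}(1-\gamma)}\,(A_{n-1}-A_n)\,,\qquad
\bar C_n=\frac{1-\gamma^n}{1-\gamma}\,(\bar A_{n-1}-\bar A_n)\,.
\end{equation}
For $\Rc_s(z)$, formula \eqref{fact} gives $A_n=(z)_n/(\mu z)_n$ and $\bar A_n=\mu^nA_n$.

Let $\Phi_n^*$ be the linear form at level $n$ that kills the image of $\mathcal F_1$. It is determined up to scale by
\[
(1-\mu\gamma^m)\,\Phi_n^*(m+1,m')+\mu\gamma^m(1-\mu\gamma^{m'})\,\Phi_n^*(m,m'+1)=0\,.
\]
We normalise $X_n=\Phi_n\Phi_n^*$ so that its entry $(0,n)\to(n,0)$ is $1$. By this recursion and \eqref{Phi}, its entry $(n,0)\to(0,n)$ is $\mu^n$. Two invariant operators that agree at level $n-1$ differ at level $n$ by a multiple of $X_n$. Comparing $\Rc(z)$ with the identity at level $1$, we find $\bar A_1=\mu A_1$.

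Finally, an invariant operator has the same eigenvalue on $\Phi_n$ and on $\Phi_n^*$. Both equal its trace at level $n$ minus its trace at level $n-1$, because $\mathcal E_1$ is surjective and $\mathcal F_1$ is injective between these levels.

\subsubsection{One parameter per level}
The matrix element $(0,0,n)\to(n-1,0,1)$ of \eqref{ybe} reads
\[
C_n(zz')A_{n-1}(z)=C_n(z)A_{n-1}(zz')C_1(z')+A_n(z)C_n(zz')\bar A_1(z')\,.
\]
Put $a_n=A_n/A_{n-1}$. With \eqref{CA} this becomes
\[
\big(1-a_n(zz')\big)\big(1-\mu\,a_n(z)a_1(z')\big)=\big(1-a_n(z)\big)\big(1-a_1(z')\big)\,.
\]
For the rational functions $\zeta_n=(1-a_n)/(1-\mu a_n)$ it says that $\zeta_n(zz')=\zeta_n(z)\zeta_1(z')$. Since $\zeta_1(1)=1$ and $\zeta_1(0)=0$, we get $\zeta_1=z^p$ with an integer $p\geq1$. Then $\zeta_n=t_nz^p$ with constants $t_n$. Writing $u=z^p$,
\begin{equation}\label{an}
a_n=\frac{1-t_nu}{1-\mu t_nu}\,,\qquad t_1=1\,.
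\end{equation}
In particular $\Rc(z)=\Rc_s(u)$ at level $1$.

\subsubsection{Two values of the parameter}
Let $n\geq2$ and assume that $\Rc(z)=\Rc_s(u)$ below level $n$. At level $n$ we then have $\Rc(z)=\Rc_s(u)+\delta(u)X_n$, and hence $\bar A_n=\mu^nA_n$. By \eqref{an},
\[
\delta(u)=\frac{(1-\mu)(\gamma^{n-1}-t_n)\,u\,(u)_{n-1}}{(\mu u)_n\,(1-\mu t_nu)}\,.
\]
Setting $z'=1/z$ in \eqref{ybe} shows that $\Rc(z)\Rc(1/z)$ acts only on its second tensor factor, and $\Rc(1/z)\Rc(z)$ only on its first. Exchanging $z$ and $1/z$, both are scalars, and so both equal $1$. At level $n$ this gives
\[
\Lambda_n(u)\delta(1/u)+\delta(u)\Lambda_n(1/u)+\Phi_n^*(\Phi_n)\,\delta(u)\delta(1/u)=0\,.
\]
If $t_n\neq\gamma^{n-1}$, it follows that $g(u)+g(1/u)$ is constant, where
\[
g(u)=(1-\mu)(\gamma^{n-1}-t_n)\,\frac{\Lambda_n(u)}{\delta(u)}=\frac{(1-\mu t_nu)\prod_{k=0}^{n-1}(u-\mu\gamma^k)}{u\,(u)_{n-1}}\,.
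\]
The residues at $u=0$ of $g(u)$ and $g(1/u)$ are $(-\mu)^n\gamma^{\binom n2}$ and $(-1)^n\mu t_n\gamma^{-\binom{n-1}2}$. They must cancel. Therefore
\begin{equation}\label{two}
t_n=\gamma^{n-1}\qquad\text{or}\qquad t_n=-\mu^{n-1}\gamma^{(n-1)^2}\,.
\end{equation}

\subsubsection{Positivity}
Let $s>0$, so that $\mu<1$. Under the above assumption $A_{n-1}(1)=0$ and $A_{n-1}'(1)\neq0$. By \eqref{CA} and \eqref{an}, the ratio $C_n'(1)/A_{n-1}'(1)$ is a positive multiple of
\[
\frac{(1-\mu)\,t_n}{1-\mu t_n}\,.
\]
By \eqref{sign} the negative value in \eqref{two} is excluded, so $\delta=0$. By induction $\Rc(z)=\Rc_s(z^p)$ at all levels.

Let $s<0$ and $s\neq-\frac12$, so that $\mu>1$ and $\mu\gamma\ne1$. Then level $2$ is available, and \eqref{two} gives $t_2\in\{\gamma,-\mu\gamma\}$. In both cases $t_2<1$ and $\mu t_2\neq1$. The two ratios
\[
\frac{A_2'(1)}{A_1'(1)}=\frac{1-t_2}{1-\mu t_2}\,,\qquad
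\frac{\bar C_2'(1)}{A_1'(1)}=\mu(1+\gamma)\,\frac{1-\mu}{1-\mu t_2}
\]
have opposite signs. This contradicts \eqref{sign}.

We are left with $s>0$ and $s=-\frac12$. In both cases the invariant operator $X=\Rc(z)-\Rc_s(z^p)$ vanishes on every weight space that contains a highest weight vector, cf.~Section~\ref{s2}. If $X\neq0$, choose a weight vector $v$ of minimal depth with $Xv\neq0$. Then $Xv$ is a highest weight vector of the same weight as $v$, which is impossible. So $\Rc(z)=\Rc_s(z^p)$, and Section~\ref{s4} identifies $M$ with the stated process. This completes the proof of the theorem. \qed

\section{Special and limiting cases}\label{s6}
\paragraph{Rank one}
For $\g=sl_2$ and $2s\in\mathbb N$, the ``if'' part is the result of \cite{F19}. The converse shows that no other choice of basis produces a different process. It also shows that the compact integrable XXZ chains with more than two states per site are not stochastic in any basis \eqref{basis}. This proves the corresponding remark in the introduction of \cite{F19}.

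\paragraph{Other representations and algebras}
The theorem excludes every non-symmetric representation of $U_q(sl_{r+1})$. Examples are the exterior powers $\Lambda^k\mathbb C^{r+1}$ with $1<k<r$, and the non-compact continuations of rectangular representations attached to an inner node. It also excludes all orthogonal, symplectic and exceptional algebras that are not isomorphic to one of type $A$.

\paragraph{Left and right rates}
The process of \cite{BC} allows arbitrary weights for the two directions. Only the weighting in \eqref{rates} comes from an invariant chain of the kind considered here.

\paragraph{Rational limit}
As $q\to1$, the rates $(1-\gamma)\beta_\pm$ tend to those of the multi-species harmonic process \cite{CFG}. We do not claim the converse at $q=1$. There the group acts by on-site symmetries, so the basis cannot be unique.

\section{Conclusion}\label{s7}
For $0<q<1$ and irreducible modules with real highest weight, we have decided which Baxterised $U_q(\g)$ invariant chains are Markov processes. The answer consists of the multi-species q-Hahn process and the multi-species ASEP, each in a single basis.

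The theorem concerns the Hamiltonian \eqref{H} with the vacuum at energy zero, as in \cite{F19}. In two natural situations an additive constant is ruled out automatically. In a weight basis the vacuum is a basis vector and an eigenvector. If $d\equiv1$, the sum of all coordinates is a product form, and by \eqref{prod} it is non-zero on some zero mode of $H$. We have not treated a constant combined with both a general basis and a general $d$.

Periodic chains, boundary terms and continuous state spaces are not covered either. The same holds for Kirillov--Reshetikhin modules that become reducible under $U_q(\g)$. For these a symbol may vanish, so transient states can occur, and it would be interesting to know whether they lead to new processes.

\appendix
\section{The quantum shuffle product}\label{app}
For functions $\phi,\chi$ on words and $\bw=i_1\cdots i_n$, the quantum shuffle product \cite{Ros} is
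\begin{equation}
(\phi*\chi)(\bw)=\sum_{A\sqcup B=\{1,\dots,n\}}q^{\sum_{a\in A,\,b\in B,\,a<b}(\alpha_{i_a},\alpha_{i_b})}\,\phi(\bw_A)\,\chi(\bw_B)\,,
\end{equation}
where $\bw_A$ is the subword in the positions $A$. The product is associative, and its unit is the indicator function of the empty word. For $\phi,\chi\neq0$ we have
\begin{equation}\label{dom}
\phi*\chi\neq0\qquad\text{and}\qquad\phi*\chi+\chi*\phi\neq0\,.
\end{equation}
The proof is the usual leading word argument, cf.~\cite{Lec}. Among the shortest words in the support of $\phi$ let $\bu$ be the lexicographically largest, and define $\mathbf v$ in the same way for $\chi$. Let $\bw$ be the largest word obtained by interleaving $\bu$ and $\mathbf v$.

In a non-zero term of $(\phi*\chi)(\bw)$, the subwords $\bw_A$ and $\bw_B$ have the lengths of $\bu$ and $\mathbf v$. Hence $\bw_A\leq\bu$ and $\bw_B\leq\mathbf v$. If one of these inequalities were strict, placing $\bu$ and $\mathbf v$ in the positions $A$ and $B$ would give a larger interleaving. So $\bw_A=\bu$ and $\bw_B=\mathbf v$. Since $q>0$, it follows that $(\phi*\chi)(\bw)$ is a positive multiple of $\phi(\bu)\chi(\mathbf v)$. The same holds for $(\chi*\phi)(\bw)$, and \eqref{dom} follows.

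\end{document}
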